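\documentclass[journal]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Approximating the Order of the\\ Restricted Isometry Property is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the largest order at which a given matrix with $N$ columns has the restricted isometry property (RIP).
For every fixed rational isometry constant $\delta\in(0,1)$, we prove that this order is $\NP$-hard to approximate within a factor of $N^{c/\log\log N}$ for some $c>0$.
The reduction is deterministic, produces wide matrices with unit-norm columns, and tolerates a slack of $N^{-o(1)}$ in $\delta$.
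Under $\mathsf{P}\neq\NP$ alone, the best previous factor was a constant slightly larger than~$1$.
\end{abstract}

\section{Introduction}

A sensing matrix is useful to the extent that sparse vectors can be stably recovered from the few measurements it takes.
The standard way to quantify this goes back to Cand\`{e}s and Tao~\cite{CT}:

\begin{defn}
\label{defn.rip}
A matrix $\Phi$ has the \textit{restricted isometry property} of order $K$ with constant $\delta$, or is $(K,\delta)$-\textit{RIP}, if every real vector $x$ with no more than $K$ nonzero entries obeys
\begin{equation*}
(1-\delta)\|x\|^2\leq\|\Phi x\|^2\leq(1+\delta)\|x\|^2.
\end{equation*}
\end{defn}

In applications, the recovery algorithm dictates $\delta$.
For example, $\ell_1$ minimization recovers all $K$-sparse vectors when $\Phi$ is $(2K,\delta)$-RIP with $\delta<\sqrt{2}-1$~\cite{Candes}.
What one wants to know about a particular matrix is then how large $K$ can be.
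Bandeira, Dobriban, Mixon and Sawin~\cite{BDMS} proved that deciding RIP is $\NP$-hard; see also Tillmann and Pfetsch~\cite{TP}.
The instances in~\cite{BDMS} have $\delta$ exponentially close to $1$, and the result leaves room for an algorithm that certifies RIP after giving up a factor $G$ in the order and a margin $\eta$ in the constant.
Such an algorithm would solve the following problem.

\begin{prob}
\label{prob.gap}
Given a rational $M\times N$ matrix $\Phi$ and a positive integer $K$, distinguish between two cases:
\begin{itemize}
\item[(R)] $\Phi$ is $(GK,\delta)$-RIP;
\item[(F)] $\Phi$ fails to be $(K,\delta+\eta)$-RIP.
\end{itemize}
\end{prob}

We show that for every rational $\delta\in(0,1)$, Problem~\ref{prob.gap} is $\NP$-hard with $\eta=G^{-O(1)}$, both when $G$ is an arbitrarily large constant and when $G=N^{c/\log\log N}$.

The closest earlier result is due to Weed~\cite{Weed}, who proved $\NP$-hardness for every $\delta$ and \textit{some} constants $G>1$ and $\eta>0$; his basic reduction has $G\leq1+10^{-10}$.
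To our knowledge, large gaps have so far required assumptions stronger than $\mathsf{P}\neq\NP$.
Natarajan and Wu~\cite{NW} obtained every constant $G$, even with $\delta$ near $0$ and $\delta+\eta$ near $1$, from the small-set expansion hypothesis.
Bhattiprolu, Guruswami, Lee and Ren~\cite{BGLR} showed that the size of the smallest dependent set of columns is hard to approximate within any constant if $\NP\not\subseteq\mathsf{BPP}$, and within $N^{c/\log\log N}$ if $\NP$ has no randomized subexponential-time algorithms.
The argument of~\cite{BDMS} carries these gaps over to RIP with an exponentially small margin.
For the related $\ell_1$-to-$\ell_2$ distortion of the nullspace, Bhattiprolu~\cite{Bhattiprolu} recently ruled out a factor of $2^{\log^{1-\varepsilon}N}$, assuming $\NP$ has no randomized quasipolynomial-time algorithms.
There is also evidence of hardness from planted problems and other average-case conjectures~\cite{KZ,WBP,DKWB,THZ}.

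Section~\ref{sec.review} collects the tools we need, and Section~\ref{sec.main} states and proves the theorem.

\section{A brief review of gap problems and low-degree testing}
\label{sec.review}

When we call Problem~\ref{prob.gap} $\NP$-hard, we mean that a deterministic polynomial-time algorithm sends satisfiable 3SAT formulas to case (F) and unsatisfiable ones to case (R).
Our reductions pass through \textit{label cover}:

\begin{prob}
\label{prob.lc}
Given a bipartite graph, an alphabet $\Sigma$, and a map $\pi_e\colon\Sigma\to\Sigma$ for each edge $e=(u,v)$, choose a label $\sigma_u\in\Sigma$ for each vertex so as to maximize the fraction of edges with $\pi_e(\sigma_u)=\sigma_v$.
This maximum is the \textit{value} of the instance.
\end{prob}

The PCP theorem~\cite{AS,ALMSS} and Raz's parallel repetition theorem~\cite{Raz} give the following.

\begin{thm}
\label{thm.lc}
For each fixed $s\in(0,1/2]$, there is an alphabet of size $s^{-O(1)}$ and a deterministic polynomial-time reduction from 3SAT to label cover over this alphabet, under which satisfiable formulas have value $1$ and unsatisfiable formulas have value less than $s$.
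\end{thm}

Arora, Babai, Stern and Sweedyk~\cite{ABSS} used label cover to prove hardness of approximation for lattices, codes and linear systems.
Since parallel repetition raises the instance size to the power $O(\log(1/s))$, this route yields only constant gaps in polynomial time.
Dinur, Kindler, Raz and Safra~\cite{DKRS} reached $N^{c/\log\log N}$ for the closest vector problem.
They work with integer combinations of low-degree polynomials, repeatedly restricting the polynomials to affine subspaces and lowering their degree by a change of variables.
We take this recursive scheme from them.
RIP, however, concerns real vectors, whose nonzero entries can be arbitrarily small, and it enforces linear equations only approximately.
Our main technical step is therefore an analysis for real coefficients and approximate agreement, in which the error grows by only a constant factor at each level of the recursion (Lemma~\ref{lem.glue}).

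We need some notation.
A \textit{combination} on a finite set $X$ is a vector $\nu\in\R^X$.
We write $\|\nu\|_0$ for the size of its support, $\one_x$ for a standard basis vector, and $\|\cdot\|$ for the Euclidean norm.
The \textit{image} of $\nu$ under a map $\pi\colon X\to Y$ is $\pi\nu=\sum_x\nu(x)\one_{\pi(x)}$.
Taking images preserves the sum of the entries and increases neither $\|\cdot\|_0$ nor $\|\cdot\|_1$.

Let $\F$ be a field of prime order $q$, and let $\cP(r,d)$ be the set of polynomials over $\F$ in $r$ variables with total degree at most $d$.
For a combination $\nu$ on $\cP(r,d)$, we denote by $\nu[z]\in\R^\F$ its image under $P\mapsto P(z)$, and by $\nu\circ A$ its image under $P\mapsto P\circ A$.
A point \textit{separates} a set of polynomials if they take distinct values there.
If $z$ separates $\supp\nu\cup\supp\nu'$, then
\begin{equation}
\label{eq.iso}
\|\nu-\nu'\|_1=\|\nu[z]-\nu'[z]\|_1.
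\end{equation}
By the Schwartz--Zippel lemma, for any set of at most $2L$ polynomials in $\cP(r,d)$ and uniform $z\in\F^r$,
\begin{equation}
\label{eq.sep}
\Pr[\,z\text{ does not separate the set}\,]\leq2L^2d/q.
\end{equation}
Finally, we use the low-degree test of Friedl and Sudan~\cite{FS}.

\begin{thm}
\label{thm.fs}
There is an absolute constant $c_1$ for which the following holds whenever $q\geq c_1d$.
Let $f\colon\F^r\to\F$, and suppose there are polynomials $p_{x,y}\in\cP(1,d)$, indexed by $x,y\in\F^r$, with
\begin{equation*}
\Pr_{x,y,t}[\,p_{x,y}(t)\neq f(x+ty)\,]\leq\xi\leq1/16
\end{equation*}
for uniform $x,y\in\F^r$ and $t\in\F$.
Then $f$ differs from some member of $\cP(r,d)$ on at most a $2\xi$ fraction of $\F^r$.
\end{thm}

\section{Main result}
\label{sec.main}

\begin{thm}
\label{thm.main}
For all rational $\delta,\alpha\in(0,1)$, there are constants $c,C>0$ such that Problem~\ref{prob.gap} with $\eta=G^{-C}$ is $\NP$-hard when
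\begin{itemize}
\item[(a)] $G\geq2$ is any fixed integer, and also when
\item[(b)] $G=N^{c/\log\log N}$.
\end{itemize}
This holds even if $\Phi$ has unit-norm columns, $M\leq N^\alpha$, and in case (F) each of the two RIP inequalities is violated.
\end{thm}

In particular, unless $\mathsf{P}=\NP$, no polynomial-time algorithm approximates the largest $K\leq N$ for which $\Phi$ is $(K,\delta)$-RIP within a factor of $N^{c/\log\log N}$.

Both parts go through the same intermediate object.

\begin{defn}
\label{defn.system}
A \textit{system} of width $S$ consists of a set $\Omega$ of at most $S$ values and a collection of $k$ \textit{views}.
Each view $v$ has a nonempty set $\Sigma_v$ of at most $S$ labels and has at most $S$ \textit{slots}, with slot $i$ carrying a map $\pi_i\colon\Sigma_v\to\Omega$.
The set of all slots of all views is partitioned into classes.

The system is \textit{consistent} if one can choose a label $\sigma_v$ for each view so that the value $\pi_i(\sigma_v)$ in each slot $i$ depends only on the class of $i$.

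A \textit{table} assigns to each slot $i$ a vector $\mu_i\in\R^\Omega$ that has entry sum $1$ and depends only on the class of $i$.
Given an integer $g\geq2$, the table \textit{explains} a view $v$ if some $x\in\R^{\Sigma_v}$ with $\|x\|_0\leq g^2$ satisfies
\begin{equation*}
\|\pi_ix-\mu_i\|_1\leq g^{-5}\quad\text{for every slot $i$ of $v$.}
\end{equation*}
The system is \textit{$g$-inconsistent} if every table leaves more than $5k/g$ views unexplained.
\end{defn}

We first turn a system into a matrix.
As in~\cite{KZ,NW}, we design the Gram matrix and then factor it.

\begin{lem}
\label{lem.matrix}
Fix a rational $\delta\in(0,1)$.
Given $g$ and a system of width $S$ with $k$ views, put
\begin{equation*}
K=2k+2,\qquad\eta_0=\frac{\delta(1-\delta)}{324S^3g^{11}}.
\end{equation*}
In time polynomial in $k$, $S$ and $\log g$, one can construct a rational matrix $\Phi_0$ with at least $k$ columns, all of unit norm, such that
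\begin{itemize}
\item[(i)] if the system is consistent, then $\Phi_0$ violates both inequalities of $(K,\delta+\eta_0)$-RIP;
\item[(ii)] if the system is $g$-inconsistent, then $\Phi_0$ is $(gK,\delta)$-RIP.
\end{itemize}
\end{lem}

\begin{proof}
Consider vectors $x=(x_v)_v$ with $x_v\in\R^{\Sigma_v}$.
Each slot $i$ of a view $v$ then holds the vector $\pi_ix_v$; let $\bar x_i$ be the average of the vectors held by the slots in the class of $i$.
Define $\Psi$ and $b$ so that $\Psi x-b$ lists, for each view $v$, the residuals
\begin{equation*}
\sum_{\sigma}x_v(\sigma)-1
\qquad\text{and}\qquad
\pi_ix_v-\bar x_i\quad(i\text{ a slot of }v).
\end{equation*}
Then $\|b\|^2=k$.
Subtracting class averages is an orthogonal projection, so Cauchy--Schwarz gives $\|\Psi x\|^2\leq(S+S^2)\|x\|^2$.

Put $\tau=1/(9Sg^{11})$.
We claim that for a $g$-inconsistent system,
\begin{equation}
\label{eq.residual}
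\|x\|_0\leq4gk\quad\Longrightarrow\quad\|\Psi x-b\|^2\geq\tau k.
\end{equation}
Suppose $x$ is a counterexample.
At most $4k/g$ views have $\|x_v\|_0>g^2$, and at most $k/g$ views contribute more than $\tau g$ to $\|\Psi x-b\|^2$.
For any other view $v$, each residual has $\ell_1$ norm at most $\sqrt{S\tau g}=g^{-5}/3$.
Hence for each slot $i$ of $v$, the entry sum of $\bar x_i$ is within $2g^{-5}/3$ of $1$.
Now form a table by adjusting one fixed coordinate of every $\bar x_i$ to make its entry sum equal to $1$.
This table explains every such $v$, contradicting $g$-inconsistency.

Next, let $\ell=\lceil\sqrt{k}\rceil$, so that $k\leq\ell^2\leq4k$.
For $z=(x,t)$ with $t\in\R$, set $Wz=\Psi x-tb/\ell$, and note that $\|Wz\|^2\leq3S^2\|z\|^2$.
Define a rational symmetric matrix $E$ by
\begin{equation*}
z^\top Ez=\delta\|z\|^2-\frac{\delta}{3S^2}\|Wz\|^2+3\eta_0t^2.
\end{equation*}
Its eigenvalues lie in $[0,\delta+3\eta_0]\subseteq[0,1)$, and so
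\begin{equation*}
\Gamma=\begin{bmatrix}I&E\\E&I\end{bmatrix}
\end{equation*}
is positive definite with unit diagonal.
Symmetric Gaussian elimination writes $\Gamma=\sum_j\theta_jw_jw_j^\top$ with rational vectors $w_j$ and rational $\theta_j>0$.
Each $\theta_j$ is an explicit sum of polynomially many rational squares: write $a/a'=aa'/(a')^2$, expand $aa'$ in binary, and use that a power of $2$ is a square or a sum of two equal squares.
This yields, in polynomial time, a rational $\Phi_0$ with $\Phi_0^\top\Phi_0=\Gamma$.
Thus
\begin{equation}
\label{eq.form}
\|\Phi_0(z,z')\|^2=\|z\|^2+\|z'\|^2+2z^\top Ez'.
\end{equation}

For (i), take $x_v=\one_{\sigma_v}$ for a consistent choice of labels, and let $z=(x,\ell)$.
Then $Wz=0$ and $\|z\|^2\leq2\ell^2$, so $z^\top Ez\geq(\delta+\frac32\eta_0)\|z\|^2$.
By \eqref{eq.form}, the $K$-sparse vectors $(z,z)$ and $(z,-z)$ violate the upper and lower inequalities, respectively.

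For (ii), suppose $z=(x,t)$ has at most $gK\leq4gk$ nonzero entries.
Then $\|Wz\|^2\geq\tau t^2/4$: this is trivial when $t=0$, and otherwise follows by applying \eqref{eq.residual} to $\ell x/t$.
Since $3\eta_0\leq\delta\tau/(12S^2)$, we get $z^\top Ez\leq\delta\|z\|^2$.
As $E$ is positive semidefinite, every $gK$-sparse vector $(z,z')$ satisfies
\begin{equation*}
|2z^\top Ez'|\leq z^\top Ez+{z'}^\top Ez'\leq\delta(\|z\|^2+\|z'\|^2),
\end{equation*}
and \eqref{eq.form} finishes the proof.
\end{proof}

It remains to produce hard systems.
For constant $g$, the list-decoding argument of~\cite{ABSS} needs little change.

\begin{lem}
\label{lem.constant}
Let $g\geq10$.
A label cover instance with $|\Sigma|\geq2$ can be converted in polynomial time into a system of width $|\Sigma|$ that is consistent if the value is $1$ and $g$-inconsistent if the value is less than $1/(2g^4)$.
\end{lem}

\begin{proof}
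Take $\Omega=\Sigma$, one class for each vertex, and one view with label set $\Sigma$ for each edge.
The view $e=(u,v)$ has two slots: the identity map in the class of $u$, and $\pi_e$ in the class of $v$.
An instance of value $1$ clearly gives a consistent system.

If the system is not $g$-inconsistent, then some table explains at least half of the edges.
Give each vertex $u$ the list $\{\sigma:|\mu_u(\sigma)|>g^{-5}\}$.
Suppose $x$ witnesses that $e=(u,v)$ is explained.
The lists of $u$ and $v$ lie in the supports of $x$ and $\pi_ex$, so each has size at most $g^2$.
The entries of $x$ sum to at least $1/2$, so some $w$ has $|(\pi_ex)(w)|\geq1/(2g^2)$, and then some $\sigma\in\pi_e^{-1}(w)$ has $|x(\sigma)|\geq1/(2g^4)$.
Both bounds exceed $2g^{-5}$, so $\sigma$ and $w$ belong to the lists of $u$ and $v$.
Labeling each vertex at random from its list (arbitrarily if the list is empty) thus satisfies $e$ with probability at least $g^{-4}$.
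Hence the value is at least $1/(2g^4)$.
\end{proof}

For growing $g$, we need to assemble sparse combinations on planes into a sparse combination on the whole space.
From now on, $\beta=10^{-5}$.
Note that the next lemma assumes nothing about the signs or magnitudes of the coefficients, and that its error bound does not depend on $L$.

\begin{lem}
\label{lem.glue}
There is an absolute constant $c_0$ for which the following holds whenever $L,d\geq1$ and $q\geq c_0L^2d$.
Suppose we have a vector $\mu_z\in\R^\F$ for each $z\in\F^r$, and a combination $\nu_A$ on $\cP(2,d)$ with $\|\nu_A\|_0\leq L$ for each affine map $A\colon\F^2\to\F^r$, such that for uniform $A$ and $u\in\F^2$,
\begin{equation*}
\Pr_{A,u}\big[\,\|\nu_A[u]-\mu_{A(u)}\|_1>\varepsilon\,\big]\leq\beta.
\end{equation*}
Then some combination $\nu$ on $\cP(r,d)$ with $\|\nu\|_0\leq L$ satisfies
\begin{equation}
\label{eq.glue}
\|\nu[z]-\mu_z\|_1\leq5\cdot10^4\varepsilon
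\end{equation}
for at least $97\%$ of the points $z\in\F^r$.
\end{lem}

\begin{proof}
Take $c_0=\max\{c_1,2/\beta\}$, so that the bound in \eqref{eq.sep} is at most $\beta$.
The plan is to name polynomials by their values at a reference point, and to run one low-degree test for each name.

Let $A$ be uniform, let $T$ be an independent uniform invertible affine map of $\F^2$, and put $(B,\rho)=(A\circ T,\nu_A\circ T)$.
Then $B$ is a uniform affine map, and composing both $B$ and $\rho$ with a fixed invertible affine map leaves their joint law unchanged.
Say that $\rho$ \textit{fits} $u$ if $\|\rho[u]-\mu_{B(u)}\|_1\leq\varepsilon$.
For each fixed $u$, the point $T(u)$ is uniform and independent of $A$.
Hence $\rho$ fits $u$ with probability at least $1-\beta$, and $u$ separates $\supp\rho$ with probability at least $1-\beta$.

For $t\in\F$, let $u_t=(1,t)$, and let $\rho_t$ be the combination on $\cP(1,d)$ obtained by composing $\rho$ with $s\mapsto su_t$.
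By invariance, the law of $(B(0),B(u_t),\rho_t)$ does not depend on $t$.
For each pair $z_0,z\in\F^r$, draw a combination $\lambda_{z_0,z}$, independently of everything else, from the law of $\rho_t$ conditioned on $B(0)=z_0$ and $B(u_t)=z$.
Fix $t$, abbreviate $\lambda=\lambda_{B(0),B(u_t)}$, and let $s\in\F$ be uniform.
Since $B(su_t)=(1-s)B(0)+sB(u_t)$, each of $\rho_t[s]$ and $\lambda[s]$ is within $\varepsilon$ of $\mu_{B(su_t)}$ in $\ell_1$, except with probability $\beta$.
Therefore \eqref{eq.iso} and \eqref{eq.sep} show that
\begin{equation}
\label{eq.lines}
\|\rho_t-\lambda_{B(0),B(u_t)}\|_1\leq2\varepsilon
\end{equation}
with probability at least $1-3\beta$.

Call $t$ \textit{good} if \eqref{eq.lines} holds and $\rho$ fits $u_t$.
Call the outcome $(B,\rho)$ \textit{regular} if $\rho$ fits $0$, the point $0$ separates $\supp\rho$, and at least $99\%$ of all $t$ are good.
By Markov's inequality, the outcome is irregular with probability at most $2\beta+400\beta<0.01$.
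Fix all the combinations $\lambda_{\cdot,\cdot}$ and a point $z_0$ so that this probability is still less than $0.01$ conditioned on $B(0)=z_0$.
All probabilities below are conditioned in this way.
The line $t\mapsto B(u_t)$ still has the form $x+ty$ with $x,y\in\F^r$ independent and uniform.

For $w\in\F$ and $z\in\F^r$, choose $p\in\cP(1,d)$ to maximize $|\lambda_{z_0,z}(p)|$ subject to $p(0)=w$, and set $f_w(z)=p(1)$.
For a regular outcome we can write
\begin{equation*}
\rho=\sum_{w\in\F}a_w\one_{Q_w},\qquad Q_w(0)=w,
\end{equation*}
where $a=\rho[0]$.
(If $a_w=0$ or the outcome is irregular, let $Q_w$ be the constant $w$.)
Let $a^*$ be the vector $a$ of one fixed regular outcome.
Then $\|a^*\|_0\leq L$.
Also $\|a-a^*\|_1\leq2\varepsilon$ for every regular outcome, since both vectors are within $\varepsilon$ of $\mu_{z_0}$.

Say that $w$ \textit{errs} at $t$ if $Q_w(u_t)\neq f_w(B(u_t))$.
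Suppose this happens in a regular outcome, and write $\lambda=\lambda_{z_0,B(u_t)}$.
The polynomial $p_w(s)=Q_w(su_t)$ then differs from the maximizer $p$ that defines $f_w(B(u_t))$.
So the polynomials with constant term $w$ contribute at least
\begin{equation*}
|a_w-\lambda(p_w)|+|\lambda(p)|\geq|a_w|
\end{equation*}
to $\|\rho_t-\lambda\|_1$.
Consequently, in a regular outcome every good $t$ satisfies
\begin{equation*}
\sum_{w\text{ errs at }t}|a^*_w|\leq2\varepsilon+\|a-a^*\|_1\leq4\varepsilon.
\end{equation*}
Call $w$ \textit{stray} if the outcome is regular and $w$ errs at more than $2\%$ of all $t$.
A stray $w$ errs at more than $q/100$ good values of $t$, so summing the last bound over good $t$ gives
\begin{equation}
\label{eq.stray}
\sum_{w\text{ stray}}|a^*_w|\leq400\varepsilon.
\end{equation}
Let $J$ be the set of $w\in\supp a^*$ that are stray with probability at most $0.01$.
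Taking expectations in \eqref{eq.stray},
\begin{equation}
\label{eq.lost}
\sum_{w\notin J}|a^*_w|\leq4\cdot10^4\varepsilon.
\end{equation}

Each $w\in J$ errs at a uniform $t$ with probability at most $0.01+0.01+0.02=0.04$.
The polynomial $t\mapsto Q_w(u_t)$ has degree at most $d$, and replacing it by the best such polynomial for the line $t\mapsto B(u_t)$ can only lower this probability.
Theorem~\ref{thm.fs} therefore gives $P_w\in\cP(r,d)$ that differs from $f_w$ on at most $8\%$ of $\F^r$.
We set
\begin{equation*}
\nu=\sum_{w\in J}a^*_w\one_{P_w}.
\end{equation*}

The points $B(u_t)$ are uniform and pairwise independent.
By Chebyshev's inequality, $P_w(B(u_t))\neq f_w(B(u_t))$ for more than half of all $t$ with probability at most $0.08/(0.42^2q)<1/q$.
Since $|J|/q\leq\beta$, with probability at least $0.98$ the outcome is regular and this happens for no $w\in J$.
In that event, if $w\in J$ is not stray, then $Q_w(u_t)=P_w(B(u_t))$ for at least $0.48q>d$ values of $t$, and hence for all $t$.
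For every good $t$, the point $z=B(u_t)$ then satisfies
\begin{align*}
\|\nu[z]-\mu_z\|_1
&\leq\|\rho[u_t]-\mu_z\|_1+\|a-a^*\|_1\\
&\qquad+\sum_{w\notin J}|a^*_w|+2\sum_{w\text{ stray}}|a^*_w|\\
&\leq(1+2+40000+800)\varepsilon,
\end{align*}
by \eqref{eq.stray} and \eqref{eq.lost}.
For uniform $t$, the uniform point $B(u_t)$ thus satisfies \eqref{eq.glue} with probability at least $0.98\cdot0.99>0.97$.
\end{proof}

We now apply this lemma along a recursion modeled on~\cite{DKRS}.

\begin{lem}
\label{lem.tree}
Fix an alphabet $\Sigma$.
From a label cover instance over $\Sigma$, one can compute in polynomial time an integer $H\geq2$ and a system such that, with $g=2^{2^H}$, the width is $g^{O(1)}$ and the number of views satisfies $g^H\leq k\leq g^{O(H)}$.
Moreover,
\begin{itemize}
\item[(i)] if the value is $1$, the system is consistent;
\item[(ii)] if the value is less than $1/2$, the system is $g$-inconsistent.
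\end{itemize}
\end{lem}

\begin{proof}
Let $n$ be the total number of vertices and edges.
Take $H$ to be the least integer with $H\geq H_0$ and $g^{H/2}\geq n$, where $H_0\geq2$ is a constant chosen below.
If $H>H_0$, then minimality gives $(H-1)2^{H-2}<\log_2n$, and so $g^H\leq n^8$.
For $0\leq h\leq H$, put
\begin{gather*}
d_h=16\cdot2^{2^h},\qquad m_h=d_h/4,\\
D_h=4^hd_h,\qquad\varepsilon_h=10^{5h}g^{-5}.
\end{gather*}
These satisfy $m_{h-1}^2=d_h$ and $m_{h-1}D_{h-1}=D_h$.
Let $L=g^2$ and $\gamma=\beta/16$, and find a prime $q\in[g^6,2g^6]$ by exhaustive search.
Since $g$ is doubly exponential in $H$, we can choose $H_0$ so that
\begin{equation}
\label{eq.params}
q\geq c_0L^2D_H,\qquad 5/g<\gamma^H,\qquad\varepsilon_H\leq1/10,
\end{equation}
and $q\geq|\Sigma|$.
Regard $\Sigma$ as a subset of $\F$.

We build a rooted tree of height $H$.
Each node has a space $\F^r$ and a list of \textit{checks}, with repetitions allowed.
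A check is a triple $(z_1,z_2,R)$ with $z_1,z_2\in\F^r$ and $R\subseteq\F^2$, and a polynomial $P$ \textit{satisfies} it if $(P(z_1),P(z_2))\in R$.
The root has space $\F^H$.
Identify the vertices of the graph with distinct points of $\{0,\ldots,\sqrt{g}-1\}^H$.
The root has one check $(u,v,R_e)$ for each edge $e=(u,v)$, where $R_e=\{(\sigma,\pi_e(\sigma)):\sigma\in\Sigma\}$.

Consider a node of height $h\geq1$ with space $\F^r$.
For each entry $(z_1,z_2,R)$ of its list and each triple $y_0,y_1,y_2\in\F^r$, it has two children, and each child comes with an affine map $A\colon\F^2\to\F^r$ and a relation $R'$.
The \textit{free} child has
\begin{equation*}
A(s,t)=(1-s-t)y_0+sy_1+ty_2,\qquad R'=\F^2,
\end{equation*}
and the \textit{pinned} child has
\begin{equation*}
A(s,t)=(1-s-t)y_0+sz_1+tz_2,\qquad R'=R.
\end{equation*}
Every child has space $\F^4$.
With $m=m_{h-1}$, define
\begin{equation*}
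\kappa(s,t)=(s,s^m,t,t^m).
\end{equation*}
The list of the child has $2q^2$ entries: the check $(\kappa(u),\kappa(u),\F^2)$ for each $u\in\F^2$, and $q^2$ copies of the \textit{inherited} check $(\kappa(1,0),\kappa(0,1),R')$.
For each $u\in\F^2$, we link the point $\kappa(u)$ of the child to the point $A(u)$ of the parent.
The links generate an equivalence relation on all pairs consisting of a node and a point in its space.

The views of our system are the leaves, and $\Omega=\F$.
The labels of a leaf are the members of $\cP(4,d_0-1)$ that satisfy all of its checks; such polynomials exist because $R'$ is nonempty and $\kappa(1,0)\neq\kappa(0,1)$.
A leaf has one slot for each $z\in\F^4$, with map $P\mapsto P(z)$, and the classes of slots are given by the equivalence relation above.
Since $d_0=32$, the width is $q^{O(1)}=g^{O(1)}$.
The root has $2q^{3H}$ children for each edge, and every other internal node has $4q^{14}$ children.
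Hence $g^H\leq k\leq g^{O(H)}$, and the construction takes polynomial time.

For (i), we give each node of height $h$ a polynomial of degree less than $d_h$ that satisfies all of its checks.
At the root, interpolate a labeling of value $1$ on the grid; the degree is less than $H\sqrt{g}\leq d_H$.
Suppose a node of height $h\geq1$ has received $P$, and consider a child with map $A$.
Every exponent in $P\circ A$ is less than $d_h=m^2$.
Writing these exponents in base $m$ yields a four-variable polynomial $P'$ of degree at most $4(m-1)<d_{h-1}$ with $P'\circ\kappa=P\circ A$.
This $P'$ satisfies the checks of the child, and linked points receive equal values.
The polynomials at the leaves therefore show that the system is consistent.

For (ii), we prove the contrapositive.
Suppose some table leaves at most $5k/g$ views unexplained.
Extend it to all points of all nodes so that it is constant on equivalence classes, using $\one_0$ on any class that contains no slot.
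We write $\mu_z$ for the vector at the point $z$ of the node under discussion.
At a node of height $h$ with space $\F^r$, say that a combination $\nu$ on $\cP(r,D_h)$ \textit{passes} the check $(z_1,z_2,R)$ if
\begin{equation}
\label{eq.pass}
\begin{gathered}
\|\nu[z_1]-\mu_{z_1}\|_1\leq\varepsilon_h,\\
\sum_{P:\,(P(z_1),P(z_2))\notin R}|\nu(P)|\leq\varepsilon_h.
\end{gathered}
\end{equation}
Call the node \textit{decodable} if some such $\nu$ with $\|\nu\|_0\leq L$ passes all but at most a $\beta/4$ fraction of its list.
Explained leaves are decodable.

We claim that a node of height $h\geq1$ is decodable whenever at most a $\gamma$ fraction of its children are not.
Write $\varepsilon=\varepsilon_{h-1}$.
A decodable child with witness $\nu'$ gives the combination $\rho=\nu'\circ\kappa$ on $\cP(2,D_h)$, with $\|\rho\|_0\leq L$.
The witness fails at most $\beta q^2/2$ entries of the list of the child.
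In particular it passes the inherited check, and
\begin{equation}
\label{eq.child}
\|\rho[u]-\mu_{A(u)}\|_1\leq\varepsilon
\end{equation}
holds for all but at most a $\beta/2$ fraction of $u\in\F^2$.

Half of the children are free, and every affine map occurs equally often among them.
So all but at most a $2\gamma$ fraction of the maps $A$ belong to a decodable free child.
Let $\nu_A$ be the combination $\rho$ of such a child, or $0$ if there is none.
Since $2\gamma+\beta/2\leq\beta$, Lemma~\ref{lem.glue} applies with $d=D_h$ and produces a combination $\nu$.
We will show that $\nu$ witnesses the claim.

Consider an entry $(z_1,z_2,R)$ for which at least half of the points $y_0$ have a decodable pinned child.
At most a $4\gamma=\beta/4$ fraction of the entries lack this property, because more than a quarter of the children of each such entry are undecodable.
For each $y_0$, let $A$ be the pinned map, and let $\rho$ come from a decodable pinned child if there is one; otherwise let $\rho=0$.
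Choose $y_0$ and $u=(s,t)$ uniformly.
For fixed $u$ with $s+t\neq1$, the point $A(u)$ is uniform.
Using \eqref{eq.sep} and \eqref{eq.params}, the conditions below fail with probability at most $1/2+\beta/2$, $\beta$, and $1/q+0.03+\beta$, respectively:
\begin{itemize}
\item $y_0$ has a decodable pinned child and \eqref{eq.child} holds;
\item $u$ separates $\supp\rho\cup\supp(\nu\circ A)$;
\item $A(u)$ satisfies \eqref{eq.glue} and separates $\supp\nu$.
\end{itemize}
These probabilities sum to less than $1$, so we may fix $y_0$ and $u$ meeting all three conditions.
By \eqref{eq.iso},
\begin{equation}
\label{eq.close}
\|\nu\circ A-\rho\|_1\leq(5\cdot10^4+1)\varepsilon.
\end{equation}
Since the witness of the child passes the inherited check, we have $\|\rho[(1,0)]-\mu_{z_1}\|_1\leq\varepsilon$, and the polynomials $Q$ with $(Q(1,0),Q(0,1))\notin R$ have total absolute weight at most $\varepsilon$ in $\rho$.
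By \eqref{eq.close}, both statements hold for $\nu\circ A$ with bound $(5\cdot10^4+2)\varepsilon\leq\varepsilon_h$.
As $A(u)$ separates $\supp\nu$, the map $P\mapsto P\circ A$ is injective on $\supp\nu$, and so no cancellation occurs in forming $\nu\circ A$.
Hence $\nu$ satisfies \eqref{eq.pass}, which proves the claim.

Nodes of equal height have equally many children.
By the claim and Markov's inequality, the fraction of undecodable nodes grows by a factor of at most $1/\gamma$ from one height to the next.
At height $H$ it is at most $5\gamma^{-H}/g<1$, so the root is decodable, say with witness $\nu$.
Since $\nu$ passes some check and every $\mu_z$ has entry sum $1$, we have $\|\nu\|_1\geq1-\varepsilon_H\geq9/10$.
Draw $P$ with probability $|\nu(P)|/\|\nu\|_1$.
By \eqref{eq.pass}, the expected fraction of root checks that $P$ violates is at most $1/9+\beta/4<1/2$.
Fix a $P$ that violates fewer than half of them, and label each vertex $v$ by $P(v)$, or arbitrarily if $P(v)\notin\Sigma$.
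This labeling shows that the value exceeds $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For (a), take $g=5G$, and apply Theorem~\ref{thm.lc} with $s=1/(2g^4)$ followed by Lemma~\ref{lem.constant}.
For (b), apply Theorem~\ref{thm.lc} with $s=1/2$ followed by Lemma~\ref{lem.tree}.
In both cases the system has width $g^{O(1)}$.
Lemma~\ref{lem.matrix} then gives an $M_0\times N_0$ matrix $\Phi_0$, an order $K$, and a margin $\eta_0\geq g^{-O(1)}$.
If the formula is satisfiable, then $\Phi_0$ violates both inequalities of $(K,\delta+\eta_0)$-RIP; otherwise $\Phi_0$ is $(gK,\delta)$-RIP.

To make the matrix wide, we append a matrix of DeVore~\cite{DeVore}.
Let $j=\lceil3/\alpha\rceil$, and let $p$ be the least power of $4$ with $p\geq\max\{M_0,N_0,jgK/\delta\}$.
Let $\Theta$ be the $p^2\times p^j$ matrix whose columns are the indicator vectors of the graphs of all polynomials of degree less than $j$ over the field of order $p$, scaled by the rational number $p^{-1/2}$.
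These columns have unit norm, and their pairwise inner products lie in $[0,j/p]$.
By Gershgorin's theorem, $\Theta$ is $(gK,\delta)$-RIP.
The block diagonal matrix $\Phi=\Phi_0\oplus\Theta$ thus has unit-norm columns and inherits both conclusions about $\Phi_0$.
It has polynomial size, and $M\leq p+p^2\leq p^3\leq N^\alpha$.

Decreasing $G$ or $\eta$ only weakens (R) and (F), so it suffices to check that $G\leq g$ and $G^{-C}\leq\eta_0$.
In (a), this holds for a large enough $C$ that does not depend on $G$.
In (b), we have $g^H\leq N\leq g^{O(H)}$, so $\log N=\Theta(H2^H)$ and
\begin{equation*}
\log_2g=2^H=\Theta(\log N/\log\log N).
\end{equation*}
For a small enough $c$, the gap $G=N^{c/\log\log N}$ therefore satisfies $G\leq g\leq G^{O(1)}$, and again a large enough $C$ works.
\end{proof}

We close with the limits of Theorem~\ref{thm.main}.
It removes the small-set expansion hypothesis from the inapproximability of the order in~\cite{NW}, and raises the factor from a constant to $N^{c/\log\log N}$, but its margin shrinks as $G$ grows.
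We have not shown that it is $\NP$-hard to tell $(K,\delta)$-RIP matrices from matrices that are not $(K,1-\delta)$-RIP for small $\delta$, which is the other part of the problem posed in~\cite{NW}.
Nor do our matrices have $K$-sparse null vectors in case (F), so the theorem does not supersede the results of~\cite{BGLR,Bhattiprolu} about the nullspace.

\begin{thebibliography}{00}

\bibitem{CT}
E.J. Cand\`{e}s, T. Tao,
Decoding by linear programming,
IEEE Trans. Inform. Theory 51 (2005) 4203--4215.

\bibitem{Candes}
E.J. Cand\`{e}s,
The restricted isometry property and its implications for compressed sensing,
C. R. Acad. Sci. Paris, Ser. I 346 (2008) 589--592.

\bibitem{BDMS}
A.S. Bandeira, E. Dobriban, D.G. Mixon, W.F. Sawin,
Certifying the restricted isometry property is hard,
IEEE Trans. Inform. Theory 59 (2013) 3448--3450.

\bibitem{TP}
A.M. Tillmann, M.E. Pfetsch,
The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing,
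IEEE Trans. Inform. Theory 60 (2014) 1248--1259.

\bibitem{Weed}
J. Weed,
Approximately certifying the restricted isometry property is hard,
IEEE Trans. Inform. Theory 64 (2018) 5488--5497.

\bibitem{NW}
A. Natarajan, Y. Wu,
Computational complexity of certifying restricted isometry property,
Proc. APPROX/RANDOM (2014), arXiv:1406.5791.

\bibitem{BGLR}
V. Bhattiprolu, V. Guruswami, E. Lee, X. Ren,
Inapproximability of finding sparse vectors in codes, subspaces, and lattices,
arXiv:2410.02636.

\bibitem{Bhattiprolu}
V. Bhattiprolu,
Inapproximability of $\ell_1\to\ell_2$ subspace distortion,
arXiv:2611.22531.

\bibitem{KZ}
P. Koiran, A. Zouzias,
Hidden cliques and the certification of the restricted isometry property,
IEEE Trans. Inform. Theory 60 (2014) 4999--5006.

\bibitem{WBP}
T. Wang, Q. Berthet, Y. Plan,
Average-case hardness of RIP certification,
Adv. Neural Inf. Process. Syst. 29 (2016).

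\bibitem{DKWB}
Y. Ding, D. Kunisky, A.S. Wein, A.S. Bandeira,
The average-case time complexity of certifying the restricted isometry property,
IEEE Trans. Inform. Theory 67 (2021) 7355--7361.

\bibitem{THZ}
R. Tang, Y. Han, A.R. Zhang,
From reverse detection--estimation gaps to computational lower bounds for norm approximation,
arXiv:2604.00966.

\bibitem{AS}
S. Arora, S. Safra,
Probabilistic checking of proofs: A new characterization of NP,
J. ACM 45 (1998) 70--122.

\bibitem{ALMSS}
S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy,
Proof verification and the hardness of approximation problems,
J. ACM 45 (1998) 501--555.

\bibitem{Raz}
R. Raz,
A parallel repetition theorem,
SIAM J. Comput. 27 (1998) 763--803.

\bibitem{ABSS}
S. Arora, L. Babai, J. Stern, Z. Sweedyk,
The hardness of approximate optima in lattices, codes, and systems of linear equations,
J. Comput. System Sci. 54 (1997) 317--331.

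\bibitem{DKRS}
I. Dinur, G. Kindler, R. Raz, S. Safra,
Approximating CVP to within almost-polynomial factors is NP-hard,
Combinatorica 23 (2003) 205--243.

\bibitem{FS}
K. Friedl, M. Sudan,
Some improvements to total degree tests,
Proc. 3rd Israel Symp. Theory of Computing and Systems (1995), arXiv:1307.3975.

\bibitem{DeVore}
R. DeVore,
Deterministic constructions of compressed sensing matrices,
J. Complexity 23 (2007) 918--925.

\end{thebibliography}
\end{document}
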